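# A note on proper affine symmetry in all spatially homogeneous space-times

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which spatially homogeneous space-times admit a proper affine vector field. The dimension and the isometry group are arbitrary, and no diagonal form, rotational symmetry or field equation is assumed. There are four families, and we give the affine algebra of each. In four dimensions this yields explicit line elements for all Bianchi types and for the Kantowski-Sachs models. The general Bianchi type VIII or IX metric, with six functions of time, has a proper affine vector field only if all six are constant. The same holds for every simple Lie group, and for these groups we also find all projective vector fields.

## 1. INTRODUCTION

The flow of an affine vector field carries geodesics to geodesics and respects their affine parameters. It is natural to ask which cosmological models have such a symmetry beyond their isometries and homotheties. Shabbir and Rafiq [1] answered this for the locally rotationally symmetric metrics of Bianchi types VIII and IX: the two functions of time in these metrics must be constant. Other work covers Robertson-Walker metrics [2], diagonal type I metrics [3, 4], Kantowski-Sachs and rotationally symmetric type III metrics [5], and homogeneous solutions of the field equations [6]. Each of these treats particular line elements. The general theory of Hall and da Costa [7, 8], and of Aminova (see [6]), gives the form of an affine vector field once the holonomy and the homotheties of the factors are known. It does not say which cosmological metrics have them.

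Here we treat all spatially homogeneous space-times at once, in every dimension (Theorems 1 and 2). Theorem 3 is the resulting list in four dimensions. Theorem 4 extends the result of [1] to all simple groups and to projective symmetry, which for Robertson-Walker metrics was studied in [9].

Throughout, $(M,g)$ is a smooth, connected and simply connected Lorentzian manifold of dimension $n$ and signature $(-,+,\dots,+)$. We write $\nabla$ for its connection and $\mathcal L$ for the Lie derivative. Non-flat means that the curvature $R$ is not identically zero. A vector field $Z$ is affine when

$$\nabla(\mathcal L_Zg)=0. \tag{1}$$

It is *proper affine* if $\mathcal L_Zg$ is not a constant multiple of $g$, and *projective* if its flow preserves unparametrised geodesics. The algebras of Killing, affine and projective vector fields are $\mathfrak i\subset\mathfrak a\subset\mathfrak p$.

## 2. Affine Vector Fields

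Let $\mathcal P$ be the space of parallel vector fields, with basis $\nabla f_1,\dots,\nabla f_k$. We use the same letter for the subbundle they span. By Wu's theorem [10], $M$ is locally a product along an orthogonal parallel splitting $TM=E_0\oplus E_1\oplus\dots\oplus E_r$. Here $E_0$ is flat and the other summands are non-flat and indecomposable. The holonomy group is a product of groups $H_i$, each acting on $E_i$ alone. Let $g_i$ be the metric of $E_i$. Every parallel symmetric tensor has the form

$$\sum_{i\ge1}c_ig_i+\sum_{\alpha,\beta}c_{\alpha\beta}\,df_\alpha\,df_\beta \tag{2}$$

with constant coefficients ([11]; see [12, Theorem 5] and the discussion after it). The second sum is always produced by an affine field, since $\mathcal L_Zg=2\sum c_{\alpha\beta}df_\alpha df_\beta$ for $Z=\sum c_{\alpha\beta}f_\alpha\nabla f_\beta$ with $c_{\alpha\beta}$ symmetric. In particular $f_\alpha\nabla f_\alpha$ is proper affine.

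Let $F$ be the sum of the positive definite $E_i$ with $i\ge1$, and put $E=F^\perp$. Then $\mathcal P\subset E$, and $E$ is flat exactly when $\mathcal P$ contains a timelike vector.

An affine field $Z$ preserves each $E_i\subset F$. Indeed, if $\Pi_i$ is the projection onto $E_i$, then $\mathcal L_Z\Pi_i$ is parallel and interchanges $E_i$ and $E_i^\perp$. It vanishes because $H_i$ fixes all of $E_i^\perp$ and no non-zero vector of $E_i$. Thus $\nabla Z$ commutes with $\Pi_i$. The components $Z_E$ and $Z_F$ are therefore affine, and they are Killing if $Z$ is.

We call $Z$ an *$E$-homothety* if $\mathcal L_Zg=2g_E$. A *plane wave* is a non-flat space-time with a parallel null vector field $\ell$ such that $R(X,Y)=0$ and $\nabla_XR=0$ for all $X,Y\perp\ell$. The next lemma is a local form of rigidity results in [13, 14, 15]. We prove the version that we need.

**Lemma 1.** *Suppose that the Killing fields span every tangent space and that $E$ is not flat. Then an $E$-homothety exists if and only if the factor tangent to $E$ is a plane wave.*

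*Proof.* Being locally homogeneous, $M$ is analytic. So local affine fields extend to $M$, and the holonomy algebra is spanned by the curvature and its derivatives at one point [16]. A plane wave has the local form $2\,dv\,dw+Q_{ij}(w)x^ix^jdw^2+\sum(dx^i)^2$, with homothety $2v\partial_v+x^i\partial_i$. This proves sufficiency.

Conversely, work on the local factor tangent to $E$ at any point $o$. Subtract a Killing field so that the homothety $Z$ vanishes at $o$. There $\nabla Z=1+\Phi$ with $\Phi$ skew-adjoint. The covariant tensors $T_j=\nabla^jR$ satisfy $\mathcal L_ZT_j=2T_j$, which at $o$ reads

$$\sum_{\text{slots}}T_j(\dots,\Phi\,\cdot,\dots)=-(j+2)T_j. \tag{3}$$

Since $T_0\neq0$, $\Phi$ has an eigenvalue with non-zero real part. So there are null vectors $\ell,m$ with $\Phi\ell=b\ell$, $\Phi m=-bm$ and $b>0$, and $\Phi$ is a rotation on $\{\ell,m\}^\perp$. By (3), a null-frame component of $T_j$ vanishes unless the number of entries $m$ exceeds the number of entries $\ell$ by $(j+2)/b$. Each skew pair of slots contributes at most one to this excess. Taking $j=0$ gives $b=1$ or $b=2$.

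If $b=2$, then $\nabla R$ vanishes at $o$, hence everywhere. An indecomposable non-flat Lorentzian symmetric space has constant curvature or is a plane wave [17], and the homothety rules out constant curvature.

If $b=1$, then in a non-zero component each derivative slot contains $m$, and each skew pair contains $m$ and a vector of $\{\ell,m\}^\perp$. So the holonomy algebra annihilates $\ell$, which extends to a parallel field, and the plane wave conditions hold at $o$. Since $E$ is not flat, $\mathcal P$ has only one null direction. The conditions therefore hold at every point with the same $\ell$. ∎

## 3. MAIN RESULTS

Let a connected Lie group $G$ act transitively on a simply connected manifold $\Sigma$. We consider $M=I\times\Sigma$, where $I$ is an open interval, with line element

$$g=-dt^2+h_t. \tag{4}$$

Here $h_t$ is any smooth family of $G$-invariant Riemannian metrics. "Invariant" will mean $G$-invariant, and the Killing fields of the action will be called *generators*. The slices $t=\text{const}$ are complete, and invariant functions depend on $t$ only. The normal $u=\partial_t=-\nabla t$ is geodesic, and $K=\nabla u$ is self-adjoint.

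We shall meet the self-similar metrics (compare [18])

$$g'=-dt^2+t^2\,\varphi_{-\ln t}^{\,*}h',\qquad t>0. \tag{5}$$

Here $h'$ is a homogeneous Riemannian metric on a manifold $\Sigma'$. The maps $\varphi_s$ form the flow of a complete vector field $Y$ that normalises a transitive algebra of Killing fields of $h'$. The metric (5) is spatially homogeneous and has the homothety $t\partial_t+Y$.

### 3.1. Arbitrary dimension

**Theorem 1.** *A non-flat space-time (4) of dimension $n\ge3$ admits a proper affine vector field if and only if it falls under one of the following cases.*

*(I) $\mathcal P$ contains a timelike vector. Then $M$ is an open subset of a product $-d\tau^2+\tilde h$, where $\tilde h$ is a homogeneous Riemannian metric.*

*(II) $\mathcal P$ is degenerate. Then $M$ is an open subset of $\mathbb R\times\Sigma$ with*

$$g=2\,ds\,dw+h, \tag{6}$$

*where $h$ is an invariant Riemannian metric on $\Sigma$, and $w$ is a function on $\Sigma$ such that $dw\ne0$ and each element of $G$ multiplies $dw$ by a constant.*

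*(III) $\mathcal P$ is non-zero and spacelike. Then $M$ is locally the product of a spatially homogeneous space-time and Euclidean space $\mathbb R^k$.*

*(IV) $\mathcal P=0$ and $M=M'\times N$, where $M'$ has a metric (5) and $N$ is a non-flat homogeneous Riemannian space.*

*Conversely, for any choice of the data these metrics are spatially homogeneous (near $s=0$ in case II). They have the proper affine fields $\tau\partial_\tau$, $w\partial_s$, $z\partial_z$ (with $z$ a Euclidean coordinate) and $t\partial_t+Y$, respectively.*

**Theorem 2.** *Every affine vector field of a non-flat space-time (4) is uniquely of the form*

$$Z=X+\sum c_{\alpha\beta}f_\alpha\nabla f_\beta+cZ_0, \tag{7}$$

*with $X$ Killing and $c_{\alpha\beta}$ symmetric. The last term, in which $Z_0$ is a fixed $E$-homothety, is present exactly when $E$ is not flat and one of the following holds:*

*(i) the factor tangent to $E$ is a plane wave;*

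*(ii) $M=M'\times N$, where $TM'=E$ and $M'$ has a metric (5).*

*Thus $\dim\mathfrak a-\dim\mathfrak i=\frac12k(k+1)+\delta$, where $\delta=1$ in these cases and $\delta=0$ otherwise.*

The proofs use three lemmas and one remark. The remark concerns a parallel subbundle $D$ tangent to the slices. The image of $K$ then lies in $D^\perp$, so $K$ vanishes on $D$. Hence $D$, $D^\perp$ and $h_t|_D$ are preserved by the flow of $u$. De Rham's theorem on the complete slices gives a global splitting

$$\Sigma=\Sigma'\times N,\qquad g=-dt^2+h'_t+h_N,\qquad TN=D. \tag{8}$$

If $D$ is invariant, $G$ acts transitively on both $\Sigma'$ and $N$.

**Lemma 2.** *Either the Killing fields span every tangent space, or they are all tangent to the slices. In the second case $u\in E$.*

*Proof.* For a Killing field $X$, the function $g(X,u)$ is constant along the geodesics tangent to $u$. If it is non-zero somewhere, then $G$-translates of $X$ supply a transverse Killing field at every point. If $u_F\neq0$ at a point, choose a generator $X$ with $g(X,u_F)\ne0$ there. Then $X_F$ is a transverse Killing field. ∎

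**Lemma 3.** *Suppose that all Killing fields are tangent to the slices, that $E$ is not flat, and that an $E$-homothety $Z$ exists. Then (ii) of Theorem 2 holds.*

*Proof.* By Lemma 2 we have (8) with $D=F$. Replacing $Z$ by $Z_E$, we regard it as a homothety of $M'=I\times\Sigma'$. We have $u(Zt)=-g(\nabla_uZ,u)=1$. For a generator $X$, the field $[X,Z]$ is Killing, so $X(Zt)=[X,Z]t=0$. After a shift of $t$ this gives $Zt=t$.

From $u=-\nabla t$ we now get $[u,Z]=u$. Hence $Z=t\partial_t+Y$ with $Y$ a vector field on $\Sigma'$, and

$$t\dot h'_t+\mathcal L_Yh'_t=2h'_t. \tag{9}$$

The field $Z$ is also a homothety of the Riemannian metric $dt^2+h'_t$. Let $\nu(t)$ be the squared norm, in this metric, of the curvature of $M'$. Then $t\dot\nu=-4\nu$, so $t^4\nu$ is constant. Since $M'$ is not flat, $0\notin I$, and we may take $t>0$.

By (9), $\mathcal L_Yh'_t$ is invariant, hence bounded on $\Sigma'$. The radial component of $Y$ therefore grows at most linearly, and $Y$ is complete. Integrating (9) gives (5). Finally, the Killing fields of $M'$ are tangent to the slices and so independent of $t$. They form a transitive algebra on $\Sigma'$, which $Y$ normalises because $Z$ does. ∎

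**Lemma 4.** *Let $p=\nabla f$ be parallel and nowhere tangent to the slices. Suppose that $p$ is causal or that the line $\mathbb Rp$ is invariant. Then $M$ is an open subset of $\mathbb R\times\Sigma$, with $p=\partial_s$ and*

$$g=\epsilon\,ds^2+2\,ds\,dw+h. \tag{10}$$

*Here $\epsilon=g(p,p)$, and $w,h$ are the restrictions of $f,g$ to one slice.*

*Proof.* Write $p/dt(p)=u+\xi$ with $\xi$ tangent to the slices. Either $|\xi|\le1$ or $\xi$ is invariant, so $\xi$ is bounded on compact intervals of $t$. By completeness of the slices, each integral curve of $p$ meets every slice exactly once. Let $s$ be the flow parameter of $p$, measured from the chosen slice. As $p$ is Killing, the components of $g$ do not depend on $s$. Evaluating them at $s=0$ gives (10). ∎

*Proof of Theorem 2.* For $E_i\subset F$, let $\nu_i$ be the squared norm of the curvature of that factor. It is invariant, so it depends only on $t$. It is also constant along $E_i^\perp$, which contains timelike vectors and is therefore transverse to the slices. So $\nu_i$ is a constant, and it is positive.

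Let $Z$ be affine, with $\mathcal L_Zg=2c_ig_i$ on $E_i$. Then $0=Z\nu_i=-4c_i\nu_i$, so $c_i=0$. By (2),

$$\mathcal L_Zg=2c\,g_E+2\sum c_{\alpha\beta}df_\alpha df_\beta .$$

The first term can be absorbed in the second exactly when $E$ is flat. This proves (7) and its uniqueness.

If $E$ is not flat and $Z_0$ exists, Lemmas 1, 2 and 3 give (i) or (ii). In case (ii), $Z_0=t\partial_t+Y$ exists. In case (i), the parallel null vector is a transverse Killing field, so Lemmas 2 and 1 provide $Z_0$. ∎

*Proof of Theorem 1.* If $\mathcal P\ne0$, there is a proper affine field by Section 2. We take the four possibilities for $\mathcal P$ in turn.

*Case I.* Apply Lemma 4 with $\epsilon=-1$. With $\tau=s-w$ and $\tilde h=h+dw^2$, we get $g=-d\tau^2+\tilde h$. The metric $\tilde h$ is complete because $\tilde h\ge h$. By Lemma 2 the Killing fields of $M$ span every tangent space. Their components tangent to the totally geodesic hypersurfaces $\tau=\text{const}$ are Killing fields of $\tilde h$. So $\tilde h$ is locally homogeneous, and it is homogeneous by Singer's theorem [19].

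*Case II.* The radical of $\mathcal P$ is an invariant null line, and Lemma 4 gives (6). Conversely, if $a^*dw=c(a)\,dw$ for $a\in G$, then $(s,x)\mapsto(s/c(a),ax)$ preserves (6), and the orbit $s=0$ is spacelike. The Killing field $\partial_s$ has the closed dual form $dw$, so it is parallel.

*Case III.* Take an orthonormal basis of $\mathcal P$. The map $f=(f_1,\dots,f_k):M\to\mathbb R^k$ is equivariant for an isometric action of $G$ on $\mathbb R^k$. It is a submersion on each slice, since no spacelike vector is normal to a slice. So the action has an open orbit, and being isometric it is transitive.

Each slice thus fibres over $\mathbb R^k$, with connected and simply connected fibres. The stabiliser of the origin acts on $M'=f^{-1}(0)$ with these fibres as its spacelike hypersurface orbits. Hence $M'$ is spatially homogeneous. Near $M'$ the metric is that of $M'\times\mathbb R^k$, and the $G$-translates of $M'$ cover $M$.

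*Case IV.* If $\mathcal P=0$, then $E$ is not flat and the plane wave case is impossible. By Theorem 2, a proper affine field exists exactly when (ii) holds with $F\neq0$.

The converse statements for the product metrics follow at once from (1). ∎

### 3.2. Bianchi and Kantowski-Sachs space-times

In four dimensions, (4) is a Bianchi or a Kantowski-Sachs space-time [20]. In the first case we may take $\Sigma=G$, with Lie algebra $\mathfrak g$ of left-invariant fields. In the second, $G=\mathbb R\times SO(3)$. Let $d\Omega_\pm^2$ be the surface metrics of curvature $\pm1$.

**Theorem 3.** *A non-flat Bianchi or Kantowski-Sachs space-time admits a proper affine vector field if and only if its line element can be put in one of the following forms.*

*(A) The metric (4) with*

$$h_t(X,X')=h\big(e^{t\,\mathrm{ad}\,\xi}X,\;e^{t\,\mathrm{ad}\,\xi}X'\big),$$

*where $h$ is any inner product on $\mathfrak g$ and $\xi$ is any vector $h$-orthogonal to $[\mathfrak g,\mathfrak g]$. A proper affine field is $(w-t)(\partial_t+\xi)$, where $dw=h(\xi,\cdot)$.*

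*(B) The metric*

$$g=2\,(d\sigma-\sigma\chi)\,\theta+h,$$

*where $h$ is any left-invariant Riemannian metric, and $\chi,\theta$ are non-zero left-invariant one-forms with $d\chi=0$ and $d\theta=-\chi\wedge\theta$. A proper affine field is $we^\phi\partial_\sigma$, where $d\phi=\chi$ and $dw=e^\phi\theta$.*

*(C) The metric $g=-dt^2+\gamma_t+dz^2$, where $\gamma_t$ is one of*

$$a\,dx^2+2b\,dx\,dy+c\,dy^2,\qquad a\,dx^2+2b\,e^xdx\,dy+c\,e^{2x}dy^2,\qquad a\,d\Omega_+^2,$$

*with $a,b,c$ functions of $t$. A proper affine field is $z\partial_z$.*

*(D) The metric $g=-dt^2+t^{2q}dx^2+b^2d\Omega_\pm^2$, with constants $q$ and $b\ne0$. A proper affine field is $t\partial_t+(1-q)x\partial_x$.*

*Modulo homothetic fields, the affine algebra then has dimension three if $k=2$, and dimension one otherwise.*

*Proof.* Since $M$ is not flat, $k\le2$. If $k=0$, we are in case IV with two factors of dimension two. Then $\Sigma'$ is a line, and $Y$ normalises $\partial_x$, so $Y=((1-q)x+x_0)\partial_x$. Equation (9) gives (D).

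Let $k\ge1$, and let $\mathcal P_0\subset\mathcal P$ be the invariant subspace of fields tangent to the slices. If $\mathcal P_0\neq0$, apply (8) with $D=\mathcal P_0$. For $\dim\mathcal P_0=2$ we get the first form in (C). For $\dim\mathcal P_0=1$, $G$ acts transitively on the surface $\Sigma'$. A transitive isometry group of the Euclidean or hyperbolic plane contains a simply transitive subgroup, and on the sphere it contains $SO(3)$. This gives the three forms in (C).

Now suppose that $\mathcal P_0=0$. We claim that $\mathcal P$ contains an invariant line. The only case to exclude is that $k=2$, $\mathcal P$ is spacelike and $G$ rotates it. The transitive action of $G$ on $\mathbb R^2$ found in case III then maps $\mathfrak g$ onto the Euclidean algebra $\mathfrak e(2)$. This forces a Bianchi model with $\mathfrak g\cong\mathfrak e(2)$.

Because $\mathcal P$ is transverse to the slices, the projections of the generators span $\mathcal P^\perp$. The factor tangent to $\mathcal P^\perp$ then has constant curvature, which is non-zero. We obtain a homomorphism $\mathfrak e(2)\to\mathfrak{sl}(2,\mathbb R)$ of rank at least two. There is none, since these algebras are not isomorphic and every non-zero ideal of $\mathfrak e(2)$ has codimension at most one. This proves the claim.

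Let $p$ span an invariant line. It is nowhere tangent to the slices, so (10) holds. In a Kantowski-Sachs model, $w$ is $SO(3)$-invariant and $M$ is the product of a flat surface and a sphere. This is (D) with $q=0$ or $q=1$. For Bianchi models there are two cases.

If $p$ is invariant, scale it so that $p=\partial_t+\xi_t$ with $\xi_t\in\mathfrak g$. Killing's equation says that $\xi_t=\xi$ is constant and $\dot h_t+\mathcal L_\xi h_t=0$. The dual form of $p$ is closed exactly when $\xi\perp[\mathfrak g,\mathfrak g]$. These conditions are equivalent to (A).

If $p$ is not invariant, then $\epsilon=0$ and $a^*dw=e^{\phi(a)}dw$ for a non-zero homomorphism $\phi:G\to\mathbb R$. The forms $\chi=d\phi$ and $\theta=e^{-\phi}dw$ are left-invariant. The substitution $\sigma=e^\phi s$ turns (10) into (B), and these steps are reversible.

The last assertion follows from Theorem 2. If $F=0$, then $Z_0$, when present, is a homothety. If $F\ne0$ and $E$ is not flat, then $\dim E=2$ and $k=0$. ∎

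In (C) and (D) the slices are $\mathbb R^3$, $H^2\times\mathbb R$ or $S^2\times\mathbb R$. So these families occur only for types I, VII$_0$, III and Kantowski-Sachs. For all other types, a metric with proper affine symmetry depends on finitely many constants. For example, (A) contains the non-diagonal type II metrics

$$-dt^2+\big(dx+(ct-z)\,dy\big)^2+dy^2+dz^2,$$

with proper affine field $(cz-t)(\partial_t+c\,\partial_z)$.

Theorem 3 also corrects [5] in two places. The metrics (D) with $q\ne0,1$ belong to Case A4 of that paper, where all affine fields are reported to be Killing. The field listed as proper affine in its Case A3 is a homothety.

### 3.3. Types VIII and IX, and all simple groups

For types VIII and IX we have $[\mathfrak g,\mathfrak g]=\mathfrak g$, so Theorem 3 leaves only (A) with $\xi=0$. This contains the result of [1]. We now extend it in dimension and in the kind of symmetry.

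**Theorem 4.** *Let $\Sigma=G$ be a simply connected Lie group with simple Lie algebra, and let $h_t$ be any family of left-invariant Riemannian metrics.*

*(a) The metric (4) admits a proper affine vector field if and only if $h_t$ is independent of $t$. Then $\mathfrak a=\mathfrak i\oplus\mathbb R\,t\partial_t$.*

*(b) Suppose that (4) does not have constant curvature. It admits a non-affine projective vector field if and only if*

$$h_t=S(t)^2h,\qquad \ddot S=\kappa S, \tag{11}$$

*for some left-invariant metric $h$ and some constant $\kappa\neq0$. Then $\mathfrak p=\mathfrak i\oplus\mathbb R\,S\dot S\,\partial_t$.*

**Lemma 5.** *A left-invariant Riemannian metric on such a group has no invariant parallel subbundle other than $0$ and $TG$.*

*Proof.* Otherwise de Rham's theorem writes $G$ as a Riemannian product of two subgroups $G_1,G_2$ of positive dimension, the leaves through the identity, with $G=G_1G_2$. The simple algebra $\mathfrak g$ acts faithfully by Killing fields on each factor, and $G_1$ fixes a point $o$ of the second factor. So $\mathrm{Ad}\,G_1$ preserves the positive definite form $|X(o)|^2+|\nabla X(o)|^2$ on $\mathfrak g$. It is therefore bounded, and so is $\mathrm{Ad}\,G_2$.

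Thus $\mathrm{Ad}\,G$ is bounded, and $G$ is compact. Then $G_1$ and $G_2$ are compact simply connected groups, and each has third Betti number at least one. This contradicts $b_3(G)=1$ for a compact simple group. ∎

*Proof of Theorem 4(a).* Suppose that $\mathcal P\ne0$. If $\mathcal P$ is degenerate, its radical is spanned by a null field $\nabla f$, which is invariant because $\mathfrak g$ has no characters. The constants $Xf$, for generators $X$, define another character and so vanish. Then $f=f(t)$, and its gradient cannot be null and non-zero. So $\mathcal P$ is non-degenerate.

The induced affine action of $G$ on $\mathbb R^k$ has a fixed point, by Whitehead's lemma. Taking it as origin and using an orthonormal basis, we get an invariant function $\sum\pm f_\alpha^2$. Its gradient is not identically zero, lies in $\mathcal P$ and is proportional to $u$. So $u\in\mathcal P$ at one point. Since $u$ is geodesic and invariant, this holds everywhere.

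Lemma 5, applied to $\mathcal P^\perp$, gives $k=1$ or $k=n$. If $k=n$, the slices are hyperboloids of constant negative curvature. This is impossible, since a group with a left-invariant metric of non-positive curvature is solvable [21]. Hence $M$ is never flat, and $\mathcal P\neq0$ exactly when $u$ is parallel, that is, when $\dot h_t=0$. Case IV is excluded by Lemma 5, and Theorem 2 gives $\mathfrak a$. ∎

This proof and (2) also show that all parallel vector fields and parallel symmetric tensors are invariant.

For part (b), let $\mathcal A$ be the finite-dimensional space of symmetric solutions of

$$a_{ij;l}=\lambda_{,i}\,g_{jl}+\lambda_{,j}\,g_{il},\qquad \lambda=\tfrac12\operatorname{tr}a. \tag{12}$$

It is classical that $Z$ is projective exactly when

$$a_Z=\mathcal L_Zg-\tfrac1{n+1}\operatorname{tr}(\mathcal L_Zg)\,g$$

lies in $\mathcal A$. Such a $Z$ is affine exactly when $\lambda$ is constant, and Killing exactly when $a_Z=0$.

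We need two published results. First, if $\dim\mathcal A\geq3$, there is a constant $B$ such that every solution satisfies

$$\nabla d\lambda=\mu g+Ba,\qquad d\mu=2B\,d\lambda \tag{13}$$

for some function $\mu$ ([22]; [12, Theorem 7]). Second, suppose that $B\neq0$. Then

$$a\mapsto\mu\,dr^2+2Br\,dr\,d\lambda+B^2r^2a \tag{14}$$

identifies $\mathcal A$ with the parallel symmetric tensors of the cone $\hat g=dr^2-Br^2g$, and these tensors have the form (2) for the cone [12, Section 2 and Theorem 5].

*Proof of Theorem 4(b).* **Step 1: invariant solutions.** Let $a\in\mathcal A$ be invariant with $\lambda(t)$ non-constant, and let $A$ be the corresponding endomorphism. By (12), $\nabla_uA=2\dot\lambda\,u\otimes dt$ and $\nabla\operatorname{tr}A^2=4A\nabla\lambda$. The second identity shows that $u$ is an eigenvector wherever $\dot\lambda\ne0$. The first then gives $Au=\rho u$ everywhere, with $\dot\rho=2\dot\lambda$.

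By (12), $A|_{u^\perp}$ is parallel in each slice and also along $u$. By Lemma 5 it is a constant multiple $c$ of the identity. For $X\perp u$, the equation $(\nabla_XA)u=\dot\lambda X$ becomes

$$(\rho-c)\,KX=\tfrac12\dot\rho\,X .$$

Its trace is a linear differential equation for $\rho-c$, which therefore never vanishes. Hence

$$h_t=S^2h,\qquad a\in\mathbb Rg+\mathbb R\,S^2dt^2, \tag{15}$$

with $S^2$ proportional to $\rho-c$. The same computation shows that $S^2dt^2\in\mathcal A$ whenever $h_t=S^2h$.

**Step 2: every solution is invariant.** Suppose not. By complete reducibility, $\mathcal A$ contains a non-trivial irreducible $\mathfrak g$-module $W$ as well as $g$. So $\dim\mathcal A\ge3$ and (13) holds.

If $B=0$, then $a\mapsto\mu$ is an invariant linear functional and vanishes on $W$. So $a\mapsto\nabla\lambda$ maps $W$ to the trivial module $\mathcal P$, and it vanishes too. Then $W$ consists of parallel tensors. These are invariant, which is a contradiction.

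Let $B\ne0$. The cone is not flat, since $g$ does not have constant curvature. Its parallel vector fields are the gradients of the functions $rf$ with $\nabla df=Bfg$. Call this space of functions $V$. Its inner product is $ff'-B^{-1}g(\nabla f,\nabla f')$.

We first show that $\mathfrak g$ acts non-trivially on $V$. Let $\hat\Pi_i$ be the projections onto the non-flat factors of the cone, and let $X$ be a generator. By (2), $C=\mathcal L_X\hat\Pi_i$ equals $\sum c_j\hat\Pi_j$ modulo $S^2V$. Apply the identity $C=C\hat\Pi_i+\hat\Pi_iC$ to a non-zero vector in the image of the curvature of the $j$-th factor. Such a vector is annihilated by $S^2V$, so $c_j=2\delta_{ij}c_j$ and $c_j=0$. Thus $\mathfrak g$ acts trivially on $\mathcal A/S^2V$. It follows that $V$ contains a non-trivial irreducible module $U$. The inner product on $U$ is either non-degenerate or zero.

If it is non-degenerate, the orthogonal projection onto $U$ is an invariant parallel tensor on the cone, and it is not a multiple of $\hat g$. It corresponds to an invariant solution $a$. By (13), $\lambda$ is non-constant, so (15) applies. By (14), at a point where $\dot\lambda\neq0$ the projection is scalar on $T\Sigma$ and has rank one on the plane of $\partial_r,\partial_t$. So $\dim U=1$ or $\dim U=n$. The first makes $U$ trivial and the second makes the cone flat.

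If $U$ is totally null, the signature of the cone gives $\dim U=2$. Then $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$ and $n=4$. Choose a basis $f_1,f_2$ of $U$ and generators $X,T$ with

$$Xf_1=0,\quad Xf_2=f_1,\quad Tf_1=-f_1,\quad Tf_2=f_2,\quad [T,X]=-2X .$$

We have $g(\nabla f_i,\nabla f_j)=Bf_if_j$. Put $\psi=g(X,X)$, which is positive because $G$ acts freely. Using $[X,\nabla f_i]=\nabla(Xf_i)$ and $\mathcal L_{\nabla f_i}g=2Bf_ig$, we find

$$X\psi=0,\qquad T\psi=-4\psi,\qquad (\nabla f_i)\psi=2Bf_i\psi. \tag{16}$$

Since $SL(2,\mathbb R)$ is transitive on $\mathbb R^2\setminus\{0\}$, there is a point where $(f_1,f_2)=(0,1)$. At this point $\nabla f_1$ is null. It is non-zero, as otherwise $f_1$ would vanish identically. The vectors $T,X,\nabla f_1$ form a basis of $(\nabla f_1)^\perp$, and this space contains $\nabla f_2$. Write $\nabla f_2=e_1T+e_2X+e_3\nabla f_1$. Applying both sides to $f_2$ gives $e_1=B$. Applying them to $\psi$ and using (16) gives $2B\psi=-4B\psi$. This contradiction completes the step.

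**Step 3: the vector fields.** Suppose that a non-affine projective field exists. By Steps 1 and 2, $h_t=S^2h$ with $S$ non-constant. Moreover $\mathcal A=\mathbb Rg+\mathbb RS^2dt^2$, since a solution with constant $\lambda$ can be added to $S^2dt^2$ before applying Step 1.

The module $\mathfrak p/\mathfrak i$ embeds in $\mathcal A$ and so is trivial. By complete reducibility, every projective field is the sum of a Killing field and an invariant field $Z=v(t)\partial_t+\xi_t$, with $\xi_t\in\mathfrak g$. The form of $a_Z$ shows that $\xi_t$ is constant and that $\mathcal L_\xi h$ is a multiple of $h$. The multiple is zero because $\operatorname{tr}\operatorname{ad}\xi=0$. So $\xi$ is Killing, and we may take $Z=v\partial_t$.

The eigenvalues of $\mathcal L_Zg$ are $2\dot v$ on $u$ and $2v\dot S/S$ on $u^\perp$. With $y=v/S$, the condition $a_Z\in\mathcal A$ becomes

$$\dot y=\alpha S,\qquad y\dot S-\alpha S^2=\beta, \tag{17}$$

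for constants $\alpha,\beta$. The field is non-affine exactly when $\alpha\neq0$.

Let $\alpha\ne0$, so that $y$ is strictly monotone. Differentiating the second equation gives $y\ddot S=\dot y\dot S$. Thus $\dot S/y$ is constant on each side of the only possible zero of $y$. On each side $\ddot S=\alpha(\dot S/y)S$, so the two constants agree by continuity. They are non-zero because $S$ is non-constant. This gives (11), and $Z$ is a multiple of $S\dot S\partial_t$.

Conversely, under (11) the function $y=\dot S$ solves (17) with $\alpha=\kappa$. A solution with $\alpha=0$ has both $y$ and $y\dot S$ constant, so it is zero. This determines $\mathfrak p$. ∎

## SUMMARY

A non-flat spatially homogeneous space-time of any dimension has a proper affine vector field in exactly two situations. Either it has a parallel vector field, or it is the product of a self-similar cosmology and a curved homogeneous Riemannian space. Theorem 1 gives the normal forms, and equation (7) gives the whole affine algebra. In four dimensions the metrics are the families (A) to (D), and they carry one or three independent proper affine fields modulo homotheties.

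For Bianchi types VIII and IX, and for every simple group, proper affine symmetry occurs only in the static product. For these groups, outside constant curvature, non-affine projective symmetry occurs only in the shear-free models (11), where it is generated by $S\dot S\,\partial_t$. Projective symmetry for groups that are not simple is not treated here.

## References

[1] G. Shabbir and M. Rafiq, A note on proper affine symmetry in Bianchi types VIII and IX space-times, arXiv:1701.02217.

[2] R. Maartens, Affine collineations in Robertson-Walker space-time, J. Math. Phys. 28 (1987) 2051.

[3] M. Tsamparlis and P. S. Apostolopoulos, Symmetries of Bianchi I space-times, J. Math. Phys. 41 (2000) 7573.

[4] Proper affine vector fields in Bianchi type I space-times, arXiv:gr-qc/0508002.

[5] G. Shabbir and N. Ahmed, A note on proper affine symmetry in Kantowski-Sachs and Bianchi type III space-times, arXiv:1601.00055.

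[6] D. Maughan and C. G. Torre, Affine symmetry, geodesics, and homogeneous spacetimes, Gen. Relativ. Gravit. 50 (2018), arXiv:1807.08180.

[7] G. S. Hall and J. da Costa, Affine collineations in space-time, J. Math. Phys. 29 (1988) 2465.

[8] G. S. Hall, Symmetries and Curvature Structure in General Relativity, World Scientific, 2004.

[9] G. S. Hall, Projective symmetry in FRW spacetimes, Class. Quantum Grav. 17 (2000) 4637.

[10] H. Wu, On the de Rham decomposition theorem, Illinois J. Math. 8 (1964) 291.

[11] G. I. Kruchkovich and A. S. Solodovnikov, Constant symmetric tensors in Riemannian spaces, Izv. Vyssh. Uchebn. Zaved. Mat. (1959), no. 3, 147.

[12] A. Fedorova and V. S. Matveev, Degree of mobility for metrics of Lorentzian signature and parallel (0,2)-tensor fields on cone manifolds, Proc. London Math. Soc. 108 (2014) 1277, arXiv:1212.5807.

[13] D. V. Alekseevsky, Self-similar Lorentzian manifolds, Ann. Global Anal. Geom. 3 (1985) 59.

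[14] D. V. Alekseevsky and A. S. Galaev, Conformally homogeneous Lorentzian spaces, arXiv:2407.03095.

[15] T. Leistner, L. Mehidi and A. Zeghib, Locally conformally homogeneous Lorentzian spaces, arXiv:2602.02723.

[16] S. Kobayashi and K. Nomizu, Foundations of Differential Geometry, Vol. I, Interscience, 1963, Sections II.10, III.9 and VI.6.

[17] M. Cahen and N. Wallach, Lorentzian symmetric spaces, Bull. Amer. Math. Soc. 76 (1970) 585.

[18] D. M. Eardley, Self-similar spacetimes: geometry and dynamics, Commun. Math. Phys. 37 (1974) 287.

[19] I. M. Singer, Infinitesimally homogeneous spaces, Comm. Pure Appl. Math. 13 (1960) 685.

[20] H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, Exact Solutions of Einstein's Field Equations, 2nd ed., Cambridge University Press, 2003.

[21] J. Milnor, Curvatures of left invariant metrics on Lie groups, Adv. Math. 21 (1976) 293.

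[22] V. Kiosak and V. S. Matveev, Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two, Commun. Math. Phys. 297 (2010) 401, arXiv:0810.0994.
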